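\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\title{Homotopy $4$-spheres with genus-two wrinkled fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\def\Ker{\operatorname{Ker}}
\def\Int{\operatorname{Int}}
\def\Diff{\operatorname{Diff}}

\begin{document}

\begin{abstract}
Every homotopy $4$-sphere admits a simplified purely wrinkled fibration, and it is known to be diffeomorphic to $S^4$ if the fibration has genus one.
In this paper, we settle the case of genus two.
We first show that the vanishing cycles of a genus-two fibration with simply connected total space and null-homologous fiber can all be moved off one non-separating curve, by means of the twists which Hayano found as monodromies of $R_2$-moves.
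It follows that such a total space becomes a connected sum of copies of $\mathbb{CP}^2$, $\overline{\mathbb{CP}^2}$ and $S^2\times S^2$ after a single stabilization.
As an application, we prove that $S^4$ is the only homology $4$-sphere with a simplified purely wrinkled fibration of genus two.
\end{abstract}

\maketitle

\section{Introduction}

Fibrations with fold singularities became a tool in $4$-dimensional topology with the work of Auroux, Donaldson and Katzarkov \cite{ADK} on near-symplectic manifolds.
Building on the deformations studied by Lekili \cite{Lek}, Williams \cite{Wil} proved that every closed oriented $4$-manifold admits such a map of a very restricted kind, called a {\it simplified purely wrinkled fibration}.
Its vanishing cycles form a cyclic sequence of curves in a closed surface, and the genus of this surface is called the genus of the fibration.
In particular, the smooth $4$-dimensional Poincar\'e conjecture can be examined one genus at a time.

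Fibrations of genus one are well understood by the work of Baykur and Kamada \cite{BK}, Hayano \cite{H1} and Behrens \cite{Be}, and no exotic $4$-sphere occurs among their total spaces.
For trisections, the parallel problem was solved in genus two by Meier and Zupan \cite{MZ}.
Their theorem does not apply to fibrations of genus two, because the known passage from fibrations to trisections raises the genus (see \cite{BS}).
To our knowledge, it has remained open whether an exotic $4$-sphere can have a simplified purely wrinkled fibration of genus two.
Two difficulties appear in this genus.
A curve is no longer determined by its homology class, and the vanishing cycles do not determine the total space.

Our approach comes from Hayano's study of $R_2$-moves \cite{H2}.
He discovered that, when two folds with disjoint vanishing cycles $c$ and $d$ are made to cross and are separated again, the monodromy between them can change.
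In large genus the possible changes form the group $\Ker\Phi_c\cap\Ker\Phi_d$, where $\Phi_c$ and $\Phi_d$ are the homomorphisms given by surgery on $c$ and $d$, and this group is generated by twists of the form $t_\delta t_c^{-1}t_d^{-1}$.
He used this freedom to describe all outcomes of a move which raises the genus.
We use it to simplify vanishing cycles.
To find a place where simplification is possible, we associate with the vanishing cycles a closed walk in a tree due to Bestvina, Bux and Margalit \cite{BBM}.
The walk has to turn back somewhere.
This produces two disjoint vanishing cycles, and Hayano's twists for this pair are numerous enough to shorten the walk.

The main result of this paper is that {\it a homology $4$-sphere with a simplified purely wrinkled fibration of genus two is diffeomorphic to $S^4$} (Theorem \ref{thm_sphere}).
Most of the argument works for any number of cusps.
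We prove that a simply connected $4$-manifold with a genus-two fibration whose fiber is null-homologous is obtained from a manifold with a torus action by surgery on one sphere (Theorem \ref{thm_surgery}).
In particular, one stabilization is enough to make it standard (Corollary \ref{cor_stabilization}).
The assumption on the fiber holds automatically if the intersection form is definite.
We do not prove that these manifolds are standard without stabilization when $b_2>0$.
Nor do we treat broken Lefschetz fibrations of genus two whose Lefschetz singularities cannot be changed into cusps.

Section \ref{sec_prelim} collects definitions and known results.
In Section \ref{sec_twist}, we adapt Hayano's twists to genus two, and in Section \ref{sec_reduction} we use them to simplify vanishing cycles.
The total spaces are described in Section \ref{sec_total}.
In Section \ref{sec_sphere}, we apply this description to homology spheres and give a family of examples.

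\section{Preliminaries}\label{sec_prelim}

All manifolds are smooth and oriented.
A {\it curve} is a simple closed curve, considered up to isotopy, and $t_c$ is the right-handed Dehn twist along $c$.
Two curves are {\it dual} if they intersect transversely at exactly one point.
We often use the theorem of Laudenbach and Po\'enaru \cite{LP} that every diffeomorphism of $\#^k S^1\times S^2$ extends over $\natural^k S^1\times B^3$.

\subsection{Wrinkled fibrations and their diagrams}\label{sub_fibration}

\begin{defn}
Let $X$ be a closed connected $4$-manifold.
A map $f:X\to S^2$ is a {\it simplified purely wrinkled fibration}, or an {\it SPWF}, if its fibers are connected, its critical set is one circle consisting of indefinite folds and cusps, and $f$ is injective on this circle.
The regular fibers have genus $g$ on one side of the critical image and genus $g-1$ on the other side.
We call $g$ the {\it genus} of $f$.
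\end{defn}

From now on, $f$ is an SPWF of genus two with $n$ cusps.
We have $\chi(X)=n-2$, so that $n\geq 4$ for all the manifolds we consider.
Take a disk $D\subset S^2$ whose interior contains the critical image and the genus-two region, and put $Z=f^{-1}(D)$.
Then $X=Z\cup (T^2\times D^2)$.
Let $\Sigma$ be the fiber over the center of $D$, which we take in the genus-two region.
We cut $D$ into $n$ sectors, each containing one cusp, along radii $\beta_1,\ldots,\beta_n$, and we put $N_i=f^{-1}(\beta_i)$.
Indices are taken modulo $n$.
We refer to \cite{Be} for the following facts.

\begin{itemize}
\item $N_i$ is the compression body obtained from $\Sigma\times[0,1]$ by attaching a $2$-handle along a curve $c_i$. The curves $c_i$ and $c_{i+1}$ are dual.
\item Over the sector between $\beta_i$ and $\beta_{i+1}$, the map $f$ is the standard model of a cusp near $c_i\cup c_{i+1}$, and it is a trivial bundle elsewhere. The preimage of this sector is a collar on $N_i\cup N_{i+1}$.
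\item The sequence $(c_1,\ldots,c_n)$ determines $f|_Z$ up to fiber-preserving diffeomorphism. Every cyclic sequence in which consecutive curves are dual arises from such a map to $D$.
\end{itemize}

We call $(c_1,\ldots,c_n)$ the {\it diagram} of $f$.
It is called a surface diagram in \cite{Wil2} and a Williams diagram in \cite{H2}.
The group $\pi_1(Z)$ is the quotient of $\pi_1(\Sigma)$ by the curves $c_i$, and it surjects onto $\pi_1(X)$.
Killing $c_1$ and $c_2$ already gives $\mathbb{Z}^2$.
Hence $\pi_1(X)$ is abelian.

\subsection{Curves in a torus with two marked points}\label{sub_torus}

Let $T=\mathbb{R}^2/\mathbb{Z}^2$ be a torus with two marked points $p=0$ and $q$.
The {\it slope} of a non-separating curve in $T\setminus\{p,q\}$ is its class in $H_1(T)$, up to sign.
The group $\pi=\pi_1(T\setminus\{p\},q)$ acts on curves, and on arcs from $p$ to $q$, by pushing $q$.

Let $E$ be the metric completion of the universal cover of $T\setminus\{p\}$.
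We call the added points {\it vertices}.
The flat structure gives a developing map $E\to\mathbb{R}^2$.
The straight loop through $p$ of slope $x$ lifts to segments between vertices, which we call {\it edges of slope $x$}.
They form a forest, whose components we call {\it $x$-spines}.
The $x$-spines cut $E$ into {\it strips}, each of which develops isometrically onto the region between two consecutive lattice lines.
Every edge has exactly one strip on each side.
The graph which has a vertex for each $x$-spine and an edge for each strip is a tree.

\begin{lem}\label{lem_dictionary}
There are $\pi$-equivariant bijections from the arcs joining $p$ to $q$ to the vertices of $E$, and from the curves of slope $x$ to the $x$-spines, with the following properties.
\begin{enumerate}[\rm (1)]
\item A curve is disjoint from an arc if and only if its spine contains the vertex of the arc.
\item Two distinct curves of slope $x$ are disjoint if and only if their spines are adjacent to a common strip.
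\item For arcs $e$ and $e'$, the class $[e'-e]\in H_1(T)$ is, up to sign, the difference of their developed vertices. If the vertices are the ends of an edge, then $e\cup e'$ can be made a simple closed curve.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem_dictionary}]
Fix a lift of $q$.
To an arc we assign the endpoint of its lift.
A curve of slope $x$ is isotopic in $T\setminus\{p\}$ to a straight curve, and the isotopy drags $q$ along a path.
The lift of this path ends in a component of the complement of the preimage of the straight curve, and we assign the unique $x$-spine in this component.
Both assignments are bijective by the Birman exact sequence (cf.\ \cite[Section 7]{KLS}).
Each of the three statements is invariant under $\pi$, and can be read off after $q$ is pushed so that the curves and arcs concerned are straight.
\end{proof}

\subsection{The tree of cycles}

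Let $\rho\in H_1(\Sigma)$ be a primitive class.
We define a graph $B_\rho$ as follows.
A vertex is either an oriented curve representing $\rho$, or a sum $k_1u_1+k_2u_2$ representing $\rho$, where $k_1,k_2$ are positive integers and $u_1,u_2$ are disjoint oriented curves with independent homology classes.
If $u_1,u_2,u_3$ are disjoint, $[u_3]=[u_1]+[u_2]$ and $k_1\geq k_2$, then we join the vertex $k_1u_1+k_2u_2$ to the vertex $(k_1-k_2)u_1+k_2u_3$.
This graph is the complex of minimizing cycles of the genus-two surface.

\begin{thm}[Bestvina--Bux--Margalit {\cite[Theorem E and Section 7]{BBM}}]\label{thm_tree}
The graph $B_\rho$ is a tree.
\end{thm}

\section{Monodromies of $R_2$-moves in genus two}\label{sec_twist}

Let $c,d\subset\Sigma$ be disjoint non-separating curves, which may be parallel.
Take an arc from $c$ to $d$ whose interior misses $c\cup d$, and let $\delta$ be the band sum of $c$ and $d$ along this arc.
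We call
\[
\tau=t_\delta\, t_c^{-1}\, t_d^{-1}
\]
an {\it $R_2$-twist} of $(c,d)$.
It is the monodromy of an $R_2$-move computed in \cite[Lemma 3.8]{H2}, and it is known in Heegaard theory as an eyeglass twist \cite{FS}.
The following operation on diagrams is the handleslide of \cite{Wil2} and \cite{BH}.
We include a proof since the diagram does not determine $X$ in genus two.

\begin{lem}\label{lem_slide}
Suppose that $c_i$ and $c_j$ are disjoint or equal, where $i<j<i+n$, and let $\tau$ be a product of $R_2$-twists of $(c_i,c_j)$ and their inverses.
Then $X$ admits an SPWF whose diagram is obtained from that of $f$ by applying $\tau$ to $c_{i+1},\ldots,c_{j-1}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem_slide}]
We may assume that $\tau^{\pm1}$ is one $R_2$-twist, supported in a pair of pants $\Pi$ which is bounded by $\delta$ and by parallel copies of $c_i$ and $c_j$.
Put $N=N_i\cup N_j$.
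The map $\tau\times\mathrm{id}$ extends over the two $2$-handles to a diffeomorphism $\hat\tau$ of $N$ with $f\circ\hat\tau=f$.
Cutting $Z$ along $N$ and regluing by $\hat\tau$, we obtain a map $Z'\to D$ with the required diagram.

We claim that $\hat\tau$ is isotopic to the identity.
Let $\Delta_i\subset N_i$ and $\Delta_j\subset N_j$ be disks bounded by the two corresponding components of $\partial\Pi$.
The union $\Pi\cup\Delta_i\cup\Delta_j$ is a disk, so its regular neighborhood in $N$ is a ball.
The map $\tau$ extends over $N_i$ as the product of a twist along $\Delta_i$ and a twist along a push-off of the annulus $\Pi\cup\Delta_i$.
It extends over $N_j$ in the same way.
The resulting diffeomorphism of $N$ is supported in the ball, and so it is isotopic to the identity by Cerf's theorem \cite{Ce}.
Any two extensions of $\tau$ over a compression body are isotopic relative to $\Sigma$.
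This proves the claim.

The isotopy gives a diffeomorphism $Z'\to Z$ which is the identity outside a collar $N\times[0,1]$ and preserves each slice $N\times\{t\}$.
It sends fibers over $\partial D$ to fibers.
Hence the map $Z'\to D$ extends over $X\setminus\Int Z=T^2\times D^2$.
\end{proof}

The next lemma shows that there are enough $R_2$-twists for our purpose.

\begin{lem}\label{lem_transitive}
Let $r$ and $r'$ be oriented curves disjoint from $c\cup d$ which represent the same primitive class $\rho$.
Assume that one of the following holds:
\begin{enumerate}[\rm (1)]
\item $c$ and $d$ are parallel, and $\rho\neq\pm[c]$;
\item $c$ and $d$ are not parallel, and $\rho=\pm[c]\pm[d]$.
\end{enumerate}
Then some product of $R_2$-twists of $(c,d)$ and their inverses sends $r$ to $r'$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem_transitive}]
In case (1), we identify $\Sigma\setminus c$ with $T\setminus\{p,q\}$.
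The curves $r$ and $r'$ have the same slope, so some $g\in\pi$ sends $r$ to $r'$.
Pushing $q$ along $g$ changes the class of $r$ in $H_1(\Sigma)$ by $\pm(g\cdot r)[c]$.
Thus $g\cdot r=0$ in $T$.
The stabilizer of $r$ contains a loop parallel to $r$.
After multiplying $g$ by a power of this loop, we may assume that $g$ is null-homologous.
Then $g$ is a product of conjugates of a loop around $p$ and of its inverse.
Pushing along such a conjugate is the twist along a curve enclosing $p$ and $q$.
This curve is a band sum of $c$ and $d$, and $t_c$ and $t_d$ act trivially on curves in $\Sigma\setminus c$.
The assertion follows.

In case (2), $\Sigma\setminus(c\cup d)$ is a sphere with four punctures.
Its essential curves fall into three types according to the partition of the punctures.
The curves of two of the types are the band sums of $c$ and $d$, and they represent $\pm([c]+[d])$ and $\pm([c]-[d])$, respectively.
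So $r$ and $r'$ have the same type.
The pure mapping class group of the punctured sphere is generated by the twists along band sums, and it acts transitively on the curves of each type.
It preserves $\rho$, so the orientations agree as well.
\end{proof}

\section{Fibrations with null-homologous fibers}\label{sec_reduction}

In this section, we assume that $X$ is simply connected and that a regular fiber of $f$ is null-homologous.
The manifold $Z$ is then the exterior of a null-homologous torus, and $H_1(Z)\cong\mathbb{Z}$.
The surjection $H_1(\Sigma)\to H_1(Z)$ is given by intersection with a primitive class $\rho$.
This class satisfies
\[
\rho\cdot c_i=0\qquad(i=1,\ldots,n).
\]
An $R_2$-twist of $(c_i,c_j)$ fixes $\rho$, so this condition is preserved by the operation in Lemma \ref{lem_slide}.

The complement of $c_i\cup c_{i+1}$ is a once-punctured torus, and its first homology is the orthogonal complement of $[c_i]$ and $[c_{i+1}]$.
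Therefore there is a unique oriented curve $r_i$ which represents $\rho$ and is disjoint from $c_i\cup c_{i+1}$.
We denote by $\omega_i$ the shortest path in $B_\rho$ from $r_{i-1}$ to $r_i$.

\begin{lem}\label{lem_level}
Every vertex of $\omega_i$ has the form $u-kc_i$, where $u$ is a curve disjoint from $c_i$ and $k$ is an integer, which we call the {\rm level} of the vertex.
The levels of consecutive vertices differ by one.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem_level}]
Identify $\Sigma\setminus c_i$ with $T\setminus\{p,q\}$.
The curves $r_{i-1}$ and $r_i$ have the same slope.
Every curve $u$ of this slope can be oriented so that $[u]=\rho+k[c_i]$ for some $k$.
By Lemma \ref{lem_dictionary} (2), these curves form a tree in which disjoint curves are adjacent.
Two adjacent curves bound an annulus containing one marked point, so their values of $k$ differ by one.
Hence $u\mapsto u-kc_i$ embeds this tree in $B_\rho$.
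The image contains $r_{i-1}$ and $r_i$, and so it contains $\omega_i$ by Theorem \ref{thm_tree}.
\end{proof}

We can now simplify the diagram.

\begin{thm}\label{thm_reduction}
Let $X$ be a simply connected $4$-manifold which admits an SPWF of genus two with null-homologous fiber.
Then $X$ admits an SPWF of genus two all of whose vanishing cycles are disjoint from one non-separating curve.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_reduction}]
Let $\ell$ be the sum of the lengths $|\omega_i|$.
If $\ell=0$, then all the curves $r_i$ coincide, and this curve is disjoint from every $c_i$.
It is therefore enough to decrease $\ell$ when $\ell>0$.

The concatenation $\omega_1\cdots\omega_n$ is a closed walk in $B_\rho$.
We call $(i,j)$ a {\it junction} if $\omega_i$ and $\omega_j$ are non-constant and all the paths between them are constant.
We then put $r=r_i=\cdots=r_{j-1}$.
The junction is {\it folded} if the last edge of $\omega_i$ is the first edge of $\omega_j$.

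Consider a folded junction, and let $z$ be the end of the repeated edge other than $r$.
The vertex $z$ has level $\pm1$ both in $\omega_i$ and in $\omega_j$.
It is thus a sum of two disjoint curves, one of which is $c_i$ and one of which is $c_j$.
So either $c_i=c_j$, or $c_i$ and $c_j$ are disjoint and $z=\pm c_i\pm c_j$.
Let $w$ and $w'$ be the neighbors of $z$ other than $r$ on $\omega_i$ and on $\omega_j$, respectively.
Each of them has level $0$ or $\pm2$.
We call the folded junction {\it reducible} if $c_i=c_j$, or if one of $w$ and $w'$ has level $0$.

We first prove that there is a reducible junction.
Suppose that there is none.
At every folded junction, $w$ and $w'$ then have level $\pm2$, and $c_i\neq c_j$.
In particular, $\omega_i$ and $\omega_j$ have length at least $4$.
Moreover $w\neq w'$, because the curve with coefficient $2$ is $c_i$ in $w$ and $c_j$ in $w'$.
Erase both passages through the repeated edge at every folded junction.
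Each non-constant path keeps at least two edges, and we obtain a non-constant closed walk which never turns back.
This contradicts Theorem \ref{thm_tree}.

We next take a reducible junction $(i,j)$ and choose a curve $r'$.
If $c_i=c_j$, we put $r'=r_{i-1}$.
Otherwise we may assume by symmetry that $w$ has level $0$, and we put $r'=w$.
In the latter case $r'$ is adjacent to $z$, so it is disjoint from $c_i\cup c_j$.
In both cases the distances in $B_\rho$ satisfy
\begin{equation}\label{eq_shorter}
\operatorname{dist}(r_{i-1},r')+\operatorname{dist}(r',r_j)\leq|\omega_i|+|\omega_j|-2 .
\end{equation}
By Lemma \ref{lem_transitive}, a product $\tau$ of $R_2$-twists of $(c_i,c_j)$ and their inverses sends $r$ to $r'$.
Apply $\tau$ to $c_{i+1},\ldots,c_{j-1}$ as in Lemma \ref{lem_slide}.
Since $\tau$ fixes $c_i$ and $c_j$, this replaces $r_i,\ldots,r_{j-1}$ by $r'$ and leaves the other curves $r_k$ unchanged.
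By \eqref{eq_shorter}, the number $\ell$ decreases.
\end{proof}

\section{Total spaces and torus actions}\label{sec_total}

Let $x_1,\ldots,x_n$ be a cyclic sequence of curves in $T\setminus\{p,q\}$ in which consecutive curves are dual.
We associate with it a $4$-manifold $Y$ and a sphere $S\subset Y$, in the manner of doubly pointed diagrams \cite{GM}.

Let $H_i$ be a solid torus bounded by $T$ in which $x_i$ bounds a disk.
Let $a_i\subset H_i$ be the boundary-parallel arc from $p$ to $q$ which misses this disk.
It is parallel to every arc in $T\setminus x_i$ from $p$ to $q$.
The complement of $x_i\cup x_{i+1}$ in $T$ is an open disk, and we denote by $e_i$ the arc from $p$ to $q$ in it.
Then $H_i\cup H_{i+1}$ is a $3$-sphere in which $a_i\cup a_{i+1}$ is unknotted.
We fill this pair with a $4$-ball $Y_i$ and an unknotted disk $S_i$, and we put
\[
Y=Y_1\cup\cdots\cup Y_n,\qquad S=S_1\cup\cdots\cup S_n .
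\]
The manifold $Y$ is simply connected and has an effective torus action.
For $n\geq3$, it is a connected sum of copies of $\mathbb{CP}^2$, $\overline{\mathbb{CP}^2}$ and $S^2\times S^2$ (see \cite{OR} and \cite{IKLM}).

Surgery on $H_i$ along $x_{i\pm1}$, with the framing given by $T$, changes $(H_i,a_i)$ into $(H_{i\pm1},a_{i\pm1})$.
The trace of this surgery is the ball between $H_i$ and $H_{i\pm1}$, together with its disk.
Thus $Y_{i-1}\cup Y_i$ is obtained from either of the two balls by attaching a $2$-handle away from the disk.
It is a disk bundle with Euler number $\pm x_{i-1}\cdot x_{i+1}$.
Its zero section $Q_i$ is the union of two disks bounded by the core of $H_i$, one in each ball.

The arcs $e_{i-1}$ and $e_i$ are both disjoint from $x_i$.
Hence $[e_i-e_{i-1}]=\lambda_i[x_i]$ in $H_1(T)$ for some integer $\lambda_i$.

\begin{lem}\label{lem_intersection}
$|S\cdot Q_i|=|\lambda_i|$.
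\end{lem}

\begin{proof}[Proof of Lemma \ref{lem_intersection}]
Take $a_i$ disjoint from the core of $H_i$, and retract the complement of the core onto $T$.
The loops $a_i-e_i$ and $a_i-e_{i-1}$ are null-homologous in $H_i$, so their images represent multiples $\mu[x_i]$ and $\mu'[x_i]$.
Up to a common sign, $\mu$ and $\mu'$ are the linking numbers of the core with $\partial S_i$ and $\partial S_{i-1}$, where both $3$-spheres are oriented so as to agree on $H_i$.
Therefore $|S\cdot Q_i|=|\mu-\mu'|=|\lambda_i|$.
\end{proof}

We now return to $X$.
Suppose that all the vanishing cycles are disjoint from a non-separating curve $r$.
Identifying $\Sigma\setminus r$ with $T\setminus\{p,q\}$, we put $x_i=c_i$ and obtain a pair $(Y,S)$.

\begin{thm}\label{thm_surgery}
Let $X$ be a simply connected $4$-manifold which admits an SPWF of genus two with null-homologous fiber, and let $(Y,S)$ be the pair obtained from a diagram as in Theorem \ref{thm_reduction}.
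Then $S\cdot S=0$, the class $[S]$ is primitive, and $X$ is obtained from $Y$ by surgery on $S$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_surgery}]
Let $A\subset\Sigma$ be an annular neighborhood of $r$ which misses the vanishing cycles.
By the description in Section \ref{sub_fibration}, we may assume that $Z$ contains $A\times D$ as a trivial subbundle.
Let $U$ be the closure of its complement.
The manifold $U\cap N_i$ is the exterior of $a_i$ in $H_i$.
Over the $i$-th sector, $U$ is a collar on the exterior of the unknot $a_i\cup a_{i+1}$, and so is the exterior of $S_i$ in $Y_i$.
Hence $U$ is the exterior of $S$ in $Y$.

The boundary of $U$ consists of $\partial A\times D$ and an annulus bundle over $\partial D$.
The monodromy of this bundle is the $k$-th power of the twist along the core, for some $k$.
Comparing the two descriptions of $H_1(\partial U)$, we obtain $|k|=|S\cdot S|$.
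The torus bundle $\partial Z$ has monodromy $t_r^{k}$, and it is trivial since it bounds $T^2\times D^2$.
Thus $S\cdot S=0$.

We have $X=U\cup C$, where $C=(A\times D)\cup(T^2\times D^2)$.
Since $k=0$, we can extend $A\times D$ to $T^2\times D$.
This shows that $C$ is the exterior of the loop $r$ in a torus bundle $M$ over $S^2$.
Let $\theta\in\pi_1(\Diff_0T^2)=H_1(T^2)$ be the clutching class of $M$.
Intersection with $r\times D$ defines a surjection $\pi_1(Z)\to\mathbb{Z}$, and it sends the loop $\{\mathrm{pt}\}\times\partial D^2$ to $\pm r\cdot\theta$.
As $X$ is simply connected, $r\cdot\theta=\pm1$.
It follows that $M\cong S^1\times S^3$ and that $r$ generates $\pi_1(M)$.
Homotopic loops in a $4$-manifold are isotopic, so $C\cong S^1\times B^3$.
Therefore $X$ is the result of surgery on $S$.
Finally, $\pi_1(U)=\pi_1(X)$ is trivial, and so $[S]$ is primitive.
\end{proof}

\begin{cor}\label{cor_stabilization}
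Let $X$ be as in Theorem \ref{thm_surgery}.
Then the connected sum of $X$ with one of the two $S^2$-bundles over $S^2$ is diffeomorphic to a connected sum of copies of $\mathbb{CP}^2$, $\overline{\mathbb{CP}^2}$ and $S^2\times S^2$.
This applies to every simply connected $4$-manifold with definite intersection form which admits an SPWF of genus two.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor_stabilization}]
The manifold $Y$ is obtained from $X$ by surgery on a loop, and this loop is null-homotopic.
If the intersection form is definite, the fiber is null-homologous because it has square zero.
\end{proof}

\section{Application: Homology $4$-spheres}\label{sec_sphere}

Let $X$ be a homology $4$-sphere with an SPWF of genus two.
It is simply connected since $\pi_1(X)$ is abelian, and $n=4$.
Thus Theorem \ref{thm_surgery} gives curves $x_1,x_2,x_3,x_4$ and a pair $(Y,S)$.
We first determine the possible positions of these curves.

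The spheres $Q_1$ and $Q_2$ form a basis of $H_2(Y)$, and $Q_1\cdot Q_2=\pm1$.
The intersection form is indefinite because $S\cdot S=0$ and $[S]\neq0$.
Its determinant is therefore $-1$, which means that $Q_1$ or $Q_2$ has square zero.
After relabeling, we may assume that $Q_2\cdot Q_2=0$.
We choose coordinates on $T$ so that the slopes of $x_1,x_2,x_3,x_4$ are
\[
(1,0),\qquad(0,1),\qquad(1,0),\qquad(m,1).
\]
Orient the spheres so that $Q_1\cdot Q_2=Q_3\cdot Q_2=1$.
Since $Q_1$ and $Q_3$ are disjoint, we have $[Q_3]-[Q_1]=\pm m[Q_2]$ and
\begin{equation}\label{eq_square}
S\cdot S=(S\cdot Q_2)(S\cdot Q_1+S\cdot Q_3).
\end{equation}

Let $P_i\in E$ be the vertex of the arc $e_i$.
By Lemma \ref{lem_dictionary} (1), the spine of $x_i$ contains $P_{i-1}$ and $P_i$.
Let $\gamma_i$ be the embedded path between them in this spine.

\begin{lem}\label{lem_cases}
One of the following holds:
\begin{enumerate}[\rm (1)]
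\item $x_1=x_3$ or $x_2=x_4$;
\item $x_1$ and $x_3$ are distinct and disjoint;
\item $m$ is odd, each of $\gamma_2$ and $\gamma_4$ consists of two edges, and they have the same middle vertex.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem_cases}]
Both $\gamma_2$ and the reverse of $\gamma_4$ run from the spine of $x_1$ to the spine of $x_3$.
Each of their edges crosses one horizontal strip.
Consecutive edges cross different strips, since a strip contains only one edge of a given non-horizontal slope at a given vertex.
The horizontal spines and strips form a tree, so the two paths cross the same strips $E_1,\ldots,E_d$ in the same order.
By Lemma \ref{lem_dictionary}, we have (1) if $d=0$ and (2) if $d=1$.
We assume that $d\geq2$.

For $j=0,\ldots,d$, the $j$-th vertices of the two paths have the same developed height $y_j$.
We normalize $y_0=0$ and put $h=y_d$.
Let $w_j$ be the developed horizontal displacement from the $j$-th vertex of $\gamma_2$ to that of the reverse of $\gamma_4$.
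Then
\[
y_j-y_{j-1}=\pm1,\qquad w_j=w_0+my_j .
\]
The two vertices lie on the boundary of one strip, so they coincide if and only if $w_j=0$.
We say that $j$ is a {\it turn} if $0<j<d$ and $y_{j-1}=y_{j+1}$.
At a turn, the strips $E_j$ and $E_{j+1}$ lie on the same side of their common spine.
They have no edge in common, and hence only one vertex in common.
Thus $w_j=0$ at every turn.

Lemmas \ref{lem_dictionary} (3) and \ref{lem_intersection} give
\[
|S\cdot Q_1|=|w_0|,\qquad|S\cdot Q_2|=|h|,\qquad|S\cdot Q_3|=|w_d| .
\]
Since $[S]$ is primitive, $\gcd(h,w_0)=1$.
If $h\neq0$, then \eqref{eq_square} gives $S\cdot Q_1=-S\cdot Q_3$.
The difference of these two numbers is $\pm mh$, so $|w_0|=|w_0+mh|=|mh|/2$.
We obtain
\begin{equation}\label{eq_half}
w_0=-mh/2\qquad\text{if }h\neq0 .
\end{equation}
If $h=0$, then there is a turn.

Suppose that $m=0$.
Some $w_j$ vanishes, by \eqref{eq_half} or at a turn.
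So the spines of $x_2$ and $x_4$ have the same slope and a common vertex, and $x_2=x_4$.

Suppose that $m\neq0$.
All turns then have the same height $y=-w_0/m$.
Consecutive turns have different heights, so there is at most one turn.
If $h=0$, then there is exactly one, and $d=2|y|$.
Moreover $|my|=|w_0|=1$, so $|m|=1$, $d=2$ and $w_1=0$.
If $h\neq0$, then $y=h/2$ lies strictly between $0$ and $h$.
A path with a single turn at this height cannot run from $0$ to $h$, so there is no turn and $d=|h|$.
The equality $\gcd(h,mh/2)=1$ now implies that $d=2$ and that $m$ is odd, and again $w_1=0$.
In both cases we have (3).
\end{proof}

Before treating the three cases, we record a consequence of the theory of twist-spun knots.
We denote by $L^\circ$ the complement of an open ball in a $3$-manifold $L$.

\begin{lem}\label{lem_lens}
Let $L=L(m,1)$, where $m$ is odd.
A simply connected $4$-manifold obtained by gluing two copies of $L^\circ\times[0,1]$ along their boundaries is diffeomorphic to $S^4$.
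\end{lem}

\begin{proof}[Proof of Lemma \ref{lem_lens}]
If $|m|=1$, this is Cerf's theorem \cite{Ce}.
Assume that $|m|\geq3$.
The boundary $L\#(-L)$ has only one essential sphere up to isotopy.
So we may assume that the gluing map preserves $\partial L^\circ\times[0,1]$ and $L^\circ\times\{0,1\}$.
Gluing along $L^\circ\times\{0,1\}$ produces an $L^\circ$-bundle over $S^1$, and the remaining identification amounts to attaching $S^2\times D^2$.
Hence our manifold is obtained from an $L$-bundle over $S^1$ by surgery on a section.

By \cite{Bo}, the group $\pi_0(\Diff^+L)$ has order two.
It is generated by the involution of $L$ as the double branched cover of the $(2,m)$-torus knot, which acts on $\pi_1(L)$ by $-1$.
The monodromy must be this involution, since otherwise the fundamental group would be $\mathbb{Z}/m\mathbb{Z}$.
As $m$ is odd, any two sections are then homotopic, and thus isotopic.
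There remain two framings.
One of them gives $S^4$, in which $S^2\times\{0\}$ is the $2$-twist spin of the torus knot, by Zeeman's theorem \cite{Ze}.
The other gives the Gluck twist of $S^4$ along this knot.
Gordon \cite{Go} proved that the Gluck twist along any twist-spun knot is $S^4$.
\end{proof}

We arrive at the main theorem.

\begin{thm}\label{thm_sphere}
A homology $4$-sphere which admits a simplified purely wrinkled fibration of genus two is diffeomorphic to $S^4$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_sphere}]
We use the following decomposition of $X$.
The union $H_i\cup H_{i+2}$ cuts $Y$ into two disk bundles, and it cuts $S$ into two disks.
Let $W$ and $W'$ be the exteriors of these disks.
The piece $S^1\times B^3$ attached in the surgery is the union of two halves, which are collars on $W$ and on $W'$.
Hence $X$ is obtained by gluing $W$ and $W'$ along their boundaries.
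Each of $W$ and $W'$ is obtained from the exterior $S^1\times B^3$ of one of the disks $S_j\subset Y_j$ by attaching one $2$-handle.
We consider the three cases of Lemma \ref{lem_cases} in turn.

\vspace{.5em}
\noindent
{\it Case }(1).
We may assume that $x_1=x_3$, and we cut along $H_1\cup H_3$.
The manifold $W$ is obtained from the exterior of $S_1$ by attaching a $2$-handle along $x_3$.
This curve bounds a disk in $H_1$ which misses $a_1$, and the disk gives the framing of the handle.
So $W\cong (S^1\times B^3)\,\natural\,(S^2\times D^2)$, and the same is true of $W'$.

Replace the summand $S^2\times D^2$ of $W'$ by $S^1\times B^3$.
We obtain the union of $W$ and $\natural^2S^1\times B^3$, which is $S^1\times S^3$ by \cite{LP}.
Thus $X$ is the result of surgery on a loop in $S^1\times S^3$.
This loop generates the fundamental group, so it is isotopic to $S^1\times\{\mathrm{pt}\}$.
Therefore $X\cong S^4$.

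\vspace{.5em}
\noindent
{\it Case }(2).
The curves $x_1$ and $x_3$ cut $T$ into two annuli, each containing one marked point.
Cap off the annulus containing $p$ with the meridian disks of $H_1$ and $H_3$.
We obtain a non-separating sphere $G$ in $H_1\cup H_3\cong S^1\times S^2$.
It has square zero, and it meets $S$ transversely at the single point $p$.
A neighborhood of $S\cup G$ is a punctured $S^2\times S^2$, so surgery on $S$ and surgery on $G$ give the same manifold.

Both sides of $H_1\cup H_3$ are disk bundles with Euler number zero, and $G$ is isotopic to the zero section of either of them.
The exterior of $G$ is therefore $S^2\times D^2$.
Hence $X=(S^2\times D^2)\cup(S^1\times B^3)\cong S^4$.

\vspace{.5em}
\noindent
{\it Case }(3).
We cut along $L=H_2\cup H_4$, which is $L(m,1)$ up to orientation.
Let $e$ be the arc corresponding to the common middle vertex of $\gamma_2$ and $\gamma_4$.
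By Lemma \ref{lem_dictionary}, $e$ is disjoint from $x_2$ and from $x_4$, and $e\cup e_1$ is a simple closed curve of slope $(0,1)$.

The manifold $W$ is obtained from the exterior of $S_1$ by attaching a $2$-handle along $x_4\subset T$ with the framing given by $T$.
Consider the knot $\partial S_1=a_1\cup a_2$ in $H_1\cup H_2$.
The arc $a_2$ is parallel to $e$, so we can push it across $e$ into $H_1$ without meeting $x_4$.
Since $a_1$ is parallel to $e_1$, the knot becomes a push-off of the longitude $e\cup e_1$.
Thus $\partial S_1$ is isotopic to the core of $H_1$ in the complement of $x_4$.

The $0$-surgery on this core replaces $H_1$ by a second copy of $H_2$.
So we can identify the exterior of $S_1$ with $H_2\times[0,1]$ in such a way that $T$ becomes $\partial H_2\times\{\frac12\}$.
The $2$-handle is then the product of $[0,1]$ and a $3$-dimensional $2$-handle attached to $H_2$ along $x_4$.
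Therefore $W\cong L^\circ\times[0,1]$.
The same argument, with $H_3$, $S_2$ and $e_2$ in place of $H_1$, $S_1$ and $e_1$, shows that $W'\cong L^\circ\times[0,1]$.
By Lemma \ref{lem_lens}, $X\cong S^4$.
\end{proof}

Together with the results in genus one \cite{BK}, \cite{H1}, this shows that every SPWF on an exotic $4$-sphere, if there is such a manifold, has genus at least three.
We close by showing that case (3) does occur.

\begin{exmp}
Let $m$ be odd.
Choose a vertex $P\in E$ and two horizontal strips containing it, one below and one above.
The edges of slopes $(0,1)$ and $(m,1)$ from $P$ end at vertices $P_1$ and $P_4$ in the lower strip, and at vertices $P_2$ and $P_3$ in the upper strip.
Let $x_1,x_2,x_3,x_4$ be the curves of slopes $(1,0)$, $(0,1)$, $(1,0)$, $(m,1)$ such that the spine of $x_i$ contains $P_{i-1}$ and $P_i$.
The curves $x_i$ and $x_{i+1}$ miss a common arc, and so they are dual.

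We have $|S\cdot Q_2|=2$ and $|S\cdot Q_1|=|S\cdot Q_3|=|m|$.
Thus $[S]$ is primitive.
Since $S\cdot Q_3-S\cdot Q_1=\pm2m$, it has square zero by \eqref{eq_square}.
As in the proof of Theorem \ref{thm_surgery}, the corresponding map $Z\to D$ can be closed up with $r\cdot\theta=1$ to an SPWF on a homology sphere.
By Theorem \ref{thm_sphere}, we obtain infinitely many genus-two diagrams of $S^4$, distinguished by $|x_2\cdot x_4|=|m|$.
No two curves in such a diagram are disjoint.
Hence none of them is obtained by flip and slip, which always produces a disjoint pair \cite[Section 4]{H2}.
\end{exmp}

\end{document}
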